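\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Quadratic normality by interpolation]
{Quadratic normality of threefolds in $\p^5$ by interpolation on trisecant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of De Poi, Mezzetti and Sierra states that an integral threefold in $\p^5$ is quadratically normal when its triple locus is non-empty, irreducible and not quadruple. We replace their proof by a short argument based on Lagrange interpolation. We also settle the case, not covered by the original argument, in which the triple loci do not sweep out the threefold.
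\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. An integral subvariety $X\subset\p^r$ is called \emph{$k$-normal} when every section of $\OO_X(k)$ extends to a form of degree $k$. According to Peskine and Van de Ven, the Palatini scroll should be the only smooth threefold in $\p^5$ which is not $2$-normal. De Poi, Mezzetti and Sierra \cite{dms} linked this question to the triple points of a general projection.

We keep their terminology. A line is \emph{$3$-secant} to $X$ if it contains a subscheme of $X$ of length three, and it is \emph{strict} if this subscheme is its whole intersection with $X$. The \emph{triple locus} $\Gamma_P$ consists of the points of $X$ on the $3$-secant lines through a general point $P$. An irreducible triple locus is \emph{not quadruple} if the general such line is strict.

\begin{thm}[{\cite[Theorem 1]{dms}}]\label{thm:main}
An integral threefold $X\subset\p^5$ whose triple locus is non-empty, irreducible and not quadruple is $2$-normal.
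\end{thm}

The proof in \cite{dms} realises the Veronese image of $X$ as a projection from $\p^{21}$, lifts $3$-secant conics to a cone, and uses the variety they sweep out to split $\Gamma_P$. We construct the required quadric directly. A section $s$ of $\OO_X(2)$ has a unique quadratic interpolant on each aligned triple of points of $X$, and these interpolants glue to a quadric because the $3$-secant lines through $P$ form a connected family. If the triples cover $X$, the quadric extends $s$. This argument, given in Section \ref{sec:int}, replaces the whole proof of \cite{dms}.

That the triples cover $X$ is automatic when $X$ is smooth, and it is used implicitly in Step 3 of \cite{dms}. The reason given there is that a general $x\in X$ lies on a line of the family. However, $x$ could be a fourth point of that line. This difficulty cannot be removed without using the dimension of $X$ (see Remark \ref{rmk:curve}). Section \ref{sec:proof} is needed only to deal with it, and so to obtain the theorem for arbitrary singularities.

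The lifted conics of \cite{dms} are the graphs of our interpolants, and the idea that irreducibility forces a finite cover of $\p^5$ to be trivial comes from that paper. For $2$-secant lines and linear normality, irreducibility and Stein factorisation were used earlier by Lopez and Ran \cite{lr}. For multisecant lines and higher normality see \cite{brandigi}, which builds on work of Ran. We use aligned Hilbert schemes as Gruson and Peskine do in \cite{gp}. No result of these papers is needed below.

\section{The interpolation point of view}\label{sec:int}

Let $\xi\subset X$ be a subscheme of length $k+1\geq2$ which is \emph{aligned}, that is, contained in a line $L_\xi$. For $s\in H^0(\OO_X(k))$, let $s_\xi$ be the unique form of degree $k$ on $L_\xi$ that agrees with $s$ on $\xi$. Given a projective variety $B\subset\Hilb^{k+1}X$ of aligned subschemes, put
\[
U_B=\{(\xi,p)\in B\times\p^5 : p\in L_\xi\},\qquad B_p=\{\xi\in B: p\in L_\xi\},
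\]
and let $f\colon U_B\to\p^5$ be the projection.

\begin{lem}\label{lem:int}
The forms $s_\xi$ define a section of $f^*\OO(k)$ on $U_B$. In particular, $s_\xi(p)$ is constant on each connected component of $B_p$.
\end{lem}

\begin{proof}
The restrictions $H^0(\OO_{L_\xi}(k))\to H^0(\OO_\xi(k))$ form an isomorphism of vector bundles on $B$, and we apply its inverse to $s$. On the projective fibre $B_p$ the bundle $f^*\OO(k)$ is trivial.
\end{proof}

From now on $X$ is as in Theorem \ref{thm:main}. Let $\HH\subset\Hilb^3X$ be the locus of aligned subschemes, with its reduced structure, and let $n=\dim\Gamma_P$.

\begin{prop}\label{prop:quadric}
There is an irreducible component $Z$ of $\HH$, with $\dim Z_P=n$ for general $P$, having the following property. For every $s\in H^0(\OO_X(2))$ there is a quadratic form $F$ on $\p^5$ such that $s-F|_X$ vanishes on every $\xi\in Z$, and on $\Gamma_P$ for general $P$.
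\end{prop}

\begin{proof}
The $3$-secant lines through a general $P$ are parametrised by the projection of $\Gamma_P$ from $P$, which is irreducible of dimension $n$. The map from $\HH_P$ to this variety is finite, and bijective over the dense open set of strict lines. So $\HH_P$ has exactly one component of dimension $n$. Choose a component $Z$ of $\HH$ with $\dim Z_P=n$ for general $P$. As $U_Z$ is irreducible, the general fibre $Z_P$ of $f\colon U_Z\to\p^5$ is equidimensional, hence irreducible.

The finite part of the Stein factorisation of $f$ is therefore birational. Since $\p^5$ is normal, $f_*\OO_{U_Z}=\OO_{\p^5}$, and so
\[
H^0(U_Z,f^*\OO(2))=H^0(\p^5,\OO(2)).
\]
By Lemma \ref{lem:int} there is an $F$ with $F|_{L_\xi}=s_\xi$ for all $\xi\in Z$. Thus $s-F|_X$ vanishes on every $\xi\in Z$. The schemes $\xi\in Z_P$ cover an $n$-dimensional closed subset of $\Gamma_P$, hence all of it.
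\end{proof}

If the schemes $\xi\in Z$ cover $X$, then $s=F|_X$ and Theorem \ref{thm:main} is proved.

\begin{rmk}\label{rmk:smooth}
This is always so for smooth $X$. Indeed, a scheme of length three is aligned when a $3\times6$ matrix has rank at most $2$, a condition of codimension at most $4$. Hence $\dim Z\geq 9-4=5$, and the lines $L_\xi$ also depend on at least five parameters. But the lines which join two points of a surface $Y\subset X$, or are tangent to $X$ at a point of $Y$, depend on at most four.
\end{rmk}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now allow the triples to stay in a proper subvariety of $X$. Three dimension counts, used only when $\Gamma_P$ is a single point, are proved afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1:} \emph{Fourth points.} Put $t=s-F|_X$ as in Proposition \ref{prop:quadric}, and suppose that $t\neq0$. All the fibres of $U_Z\to\p^5$ have dimension at least $n$, so
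\[
S=\{(\xi,x)\in U_Z : x\in X,\ t(x)\neq0\}
\]
has dimension at least $n+3$. If $(\xi,x)\in S$, then $x\notin\xi$. Moreover $L_\xi\not\subset X$, because a non-zero quadratic form on a line cannot vanish on $\xi$.

\textbf{Step 2:} \emph{The case $n\geq1$.} The lines $L_\xi$ with $(\xi,x)\in S$ depend on at least four parameters. They miss a general $P$, since $t$ vanishes on $\Gamma_P$. So infinitely many of them pass through some point $p\notin X$. Taking a closure in $\Hilb^4X$, we get an irreducible projective curve $B$ of aligned schemes, whose lines move and pass through $p$, and whose general member is $\xi\cup x$ with $(\xi,x)\in S$.

Fix one such member, and a linear form $h$ with $h(p)=0$ and $h(x)\neq0$. We interpolate $ht$ by cubics along $B$. The interpolant on $\xi\cup x$ has zero scheme exactly $\xi$, so it is non-zero at $p$. On the other hand, some line of the family lies in the hyperplane $h=0$, and there the interpolant is zero. This contradicts Lemma \ref{lem:int}.

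\textbf{Step 3:} \emph{The case $n=0$.} Now a general $P$ lies on a single $3$-secant line $L_P$. The scheme $\xi_P=L_P\cap X$ belongs to $Z$ and is supported at one point $y_P$.

Take $(\xi,x)\in S$ and $\mu\subset\xi$ of length two. By Lemma \ref{lem:pairs}, $\Hilb^3X$ has dimension at least $9$ at $\mu\cup x$. As in Remark \ref{rmk:smooth}, $\mu\cup x$ then lies on a component $T$ of $\HH$ of dimension at least $5$. The lines of $T$ do not fill $\p^5$, as $n=0$, and they are too many to lie in a threefold. So they sweep out an irreducible hypersurface $W$. Since $t(x)\neq0$, the interpolant of $t$ on $U_T$ is non-zero. By Lemma \ref{lem:int}, for general $p\in W$ there is a component $T'$ of $T_p$ with
\[
\dim T'\geq2,\qquad t_\zeta(p)\neq0\ \text{ for all }\zeta\in T'.
\]
In particular $T'\cap Z=\emptyset$. By Lemma \ref{lem:secant} we may assume that $p\notin X$ lies on the line $M$ joining two general points of $X$. A general $P\in M$ is then general in $\p^5$, and $M\neq L_P$ is not $3$-secant.

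We claim that \emph{for general $P\in M$, some $\zeta\in T'$ is supported at $y_P$.} This will finish the proof. Indeed, let $P$ tend to $p$ along $M$. Then $y_P$ tends to a point $y\in X$, and both $\langle P,y_P\rangle$ and $\langle p,y_P\rangle$ tend to $\langle p,y\rangle$. So $\xi_P$ and $\zeta$ have the same limit, which lies in $T'\cap Z$, a contradiction.

To prove the claim, consider the cone of $2$-secant lines through $P$ and the cone swept out by the lines of $T'$. Both have dimension at least $3$ at $p$, so they share a curve through $p$. Hence there are a smooth connected projective curve $C$, a non-constant map $r\colon C\to\p^5$ with image not in $X$, and families of subschemes $\mu_c\in\Hilb^2X$ and $\zeta_c\in T'$ whose lines $M_c$ and $N_c$ satisfy
\[
P,\,r(c)\in M_c,\qquad p,\,r(c)\in N_c\qquad(c\in C).
\]
After a finite base change, these families are sums of sections $x_1+x_2$ and $x_3+x_4+x_5$ of the two ruled surfaces. Let $E_i$ be the divisor on $C$ given by the intersection of the sections $r$ and $x_i$. Since $x_i$ never meets the constant section $P$ (respectively $p$), the coefficient of that point in $r$ is a section of $r^*\OO(1)$ with divisor $E_i$. Thus all the $E_i$ have the same positive degree.

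Fix $c\in C$ and $I\subset\{3,4,5\}$. Suppose that a form $\phi$ on $\p^5$, with coefficients regular near $c$, vanishes on the families $x_1+x_2$ and $\sum_{i\in I}x_i$, and cuts out $\mu_c$ on $M_c$ near $r(c)$. Computing the order of $\phi(r)$ on each ruled surface, we get
\begin{equation}\label{eq:ord}
\sum_{i\in I}E_i\leq E_1+E_2\quad\text{at }c.
\end{equation}
Such a $\phi$ exists in the following two cases.

(a) \emph{$I=\{3,4,5\}$ and $M_c\neq L_P$.} Here $M_c\cap X=\mu_c$, and we take a suitable equation of $X$.

(b) \emph{$I=\{i,j\}$ and $c$ is arbitrary.} The two lines are always distinct, as $\langle P,p\rangle=M$ is not $3$-secant, and in general they meet outside $X$. So $x_1+x_2$ and $x_i+x_j$ are generically disjoint, and their union extends to a flat family $\eta$ of length four over $C$. By Lemma \ref{lem:pairs} and semicontinuity, $\Hilb^4X$ has dimension at least $12$ at $\eta_c$. Moreover $\eta_c\supset\mu_c$ is not aligned, since $M_c\cap X$ has length at most three. Lemma \ref{lem:quadrics} now gives, near $c$, a family of quadrics $\phi$ vanishing on $\eta$ but not at $P$. It cuts out $\mu_c$ on $M_c$.

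Comparing degrees in (b), we obtain $E_i+E_j=E_1+E_2$ for all pairs in $\{3,4,5\}$. Hence $E_3=E_4=E_5$. Let $c$ be a point of this divisor. Then $\zeta_c$ is supported at $r(c)$, and \eqref{eq:ord} fails for $I=\{3,4,5\}$. By (a) we have $M_c=L_P$, so $r(c)=y_P$, as claimed.
\end{proof}

We turn to the three dimension counts.

\begin{lem}\label{lem:pairs}
$\Hilb^2X$ has dimension at least $6$ at every point $\mu$.
\end{lem}

\begin{proof}
This is clear if $\mu$ is a limit of pairs of distinct points. Otherwise $\mu$ is supported at an isolated point $a$ of $L_\mu\cap X$. Consider the germ $J$ at $(L_\mu,a)$ of the $7$-dimensional variety of pairs $(L,b)$ with $b\in L\cap X$. It maps finitely onto a hypersurface germ $\Sigma$ in the Grassmannian of lines. Suppose that the fibres of length at least two lie over a set of dimension at most $5$. Then $J\to\Sigma$ is an isomorphism outside codimension two. Functions on a hypersurface extend across such sets, so $J\cong\Sigma$. This is impossible, as the fibre over $L_\mu$ contains $\mu$.
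\end{proof}

\begin{lem}\label{lem:secant}
The lines joining two points of $X$ fill $\p^5$. If $W$ is an irreducible hypersurface and $Y\subset\p^5$ is closed of dimension at most $3$, then a general such line $M=\langle a,b\rangle$ meets $W\setminus Y$.
\end{lem}

\begin{proof}
No quadric contains $X$, as it would contain all the $3$-secant lines. In particular a general curve section of $X$ is not planar, which gives the first assertion. Projecting from a general point of $X$, we also see that $\deg X\geq4$.

Let $e=\deg W$, and let $m\geq0$ be the multiplicity of $W$ along $X$. Then $e>2m$. Indeed, if $m>0$, a general plane section of $W$ is an integral curve of degree $e\geq3$ with four points of multiplicity at least $m$. A conic through these and a fifth point of the curve gives $2e\geq4m+1$.

The tangent cone of $W$ at a general $a\in X$ is given by a form of degree $m$ in the two equations of $T_aX$. So it is a union of hyperplanes, and misses a general $b\in X$. Thus $M$ meets $W$ with multiplicity exactly $m$ at $a$ and at $b$, and it has a third point $w\in W$.

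If $w\in Y$ for general $(a,b)$, then $w$ moves in at most three dimensions. Write $w=\alpha a+\beta b$ with $\alpha\beta\neq0$ and differentiate. We find that $T_aX$ and $T_bX$ lie in the span of $M$ and the tangent space to the locus of $w$, which is at most a $\p^4$. By Terracini's lemma, this contradicts the first assertion.
\end{proof}

\begin{lem}\label{lem:quadrics}
Suppose that $P\notin X$ lies on a single $3$-secant line $L$, and that $L$ is strict. If $\Hilb^4X$ has dimension at least $12$ at a non-aligned scheme $\eta$, then $\eta\cup P$ imposes independent conditions on quadrics.
\end{lem}

\begin{proof}
A scheme of length five imposes dependent conditions on quadrics if and only if it has an aligned subscheme of length four (see \cite[Lemma 34]{bgi}). For $\eta'\cup P$, with $\eta'\in\Hilb^4X$ not aligned, this means that $\eta'$ contains $\xi=L\cap X$.

Suppose that $\eta\supset\xi$. Then $\eta\cup P$ spans a plane. Near $\eta$, the planarity of $\eta'\cup P$ has codimension at most $6$, since it says that a $5\times6$ matrix has rank at most $3$. Dependence on the conics of that plane has further codimension at most $2$, since it says that a $5\times6$ matrix has rank at most $4$. So the schemes $\eta'\supset\xi$ depend on at least four parameters.

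However, such an $\eta'$ is given by a point $a\in X$ and a one-dimensional quotient of the fibre of $\II_{\xi/X}$ at $a$. This fibre has dimension $1$ if $a\notin\xi$. It has dimension at most $4$ if $a\in\xi$, because the equations of $L$ generate $\II_{\xi/X}$. So there are at most three parameters, a contradiction.
\end{proof}

\section{Final remarks}

\begin{rmk}
The triples need not cover $X$. Let $X$ be the cone over an elliptic quintic scroll in $\p^4$. The ideal of the scroll is generated by cubics, and its $3$-secant lines do not fill $\p^4$ (see \cite{aure}). Hence $X$ satisfies the hypotheses of Theorem \ref{thm:main}, and every $\xi\in Z$ is supported at the vertex.
\end{rmk}

\begin{rmk}\label{rmk:curve}
Like the argument of \cite{dms}, Proposition \ref{prop:quadric} does not use the dimension of $X$. The same proof shows that an integral $X\subset\p^r$ is $k$-normal if its $(k+1)$-tuple locus is non-empty, irreducible and not $(k+2)$-tuple, and sweeps out a dense subset of $X$ as the general point $P$ varies.

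The last condition cannot be dropped in this generality. Take a general rational curve of large degree in $\p^3$ with six branches through a point $y$. Its ideal has order three at $y$, so the only $3$-secant line through a general $P$ is $\langle P,y\rangle$, and it is strict. The triple locus is thus non-empty, irreducible and not quadruple. Yet the curve is not $2$-normal, by Riemann--Roch. Any complete proof of Theorem \ref{thm:main} must therefore use the dimension of $X$, as Section \ref{sec:proof} does.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{aure} A. B. Aure, \emph{The smooth surfaces in $\p^4$ without apparent triple points}, Duke Math. J. \textbf{57} (1988), 423--430.

\bibitem{bgi} A. Bernardi, A. Gimigliano and M. Id\`a, \emph{Computing symmetric rank for symmetric tensors}, J. Symbolic Comput. \textbf{46} (2011), 34--53.

\bibitem{brandigi} C. Brandigi, \emph{On quadratic and higher normality of small codimension projective varieties}, arXiv:math/0002140.

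\bibitem{dms} P. De Poi, E. Mezzetti and J. C. Sierra, \emph{On the quadratic normality and the triple curve of three dimensional subvarieties of $\p^5$}, Adv. Geom. \textbf{10} (2010); arXiv:0811.1515.

\bibitem{gp} L. Gruson and C. Peskine, \emph{On the smooth locus of aligned Hilbert schemes, the $k$-secant lemma and the general projection theorem}, Duke Math. J. \textbf{162} (2013); arXiv:1010.2399.

\bibitem{lr} A. F. Lopez and Z. Ran, \emph{On the irreducibility of secant cones, and an application to linear normality}, Duke Math. J. \textbf{117} (2003); arXiv:math/0111147.

\end{thebibliography}

\end{document}
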